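\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A boundary crossing identity via last passage times]
{The boundary crossing identity of Alili and Patie via last passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alili and Patie related the law of the first time at which a Brownian
motion or a Bessel process, possibly with drift, meets a continuous
curve $f$ to the corresponding law for the curve
$(1+\beta t)f(t/(1+\beta t))$. We give a short proof of their identity
in its full generality. After time inversion, the two crossing times
become last passage times of the same diffusion at the same curve, the
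diffusion being started either at time $0$ or at time $\beta$. The
Markov property at fixed times then shows that the two laws differ by
a quotient of one-dimensional densities. The proof uses no stochastic
calculus, bridges or martingales, and no distinction of cases.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X=(X_t,t\geq0)$ be a Brownian motion on $E=\R$, or a
Bessel process of dimension $\delta>0$ on $E=\R_+=[0,\infty)$,
reflected at $0$ if $\delta<2$. Write $\P_x$ for its law when $X_0=x$.
These diffusions, and their versions with drift $\P^{(y)}_x$ defined in
Section~\ref{sec:prelim}, have the time inversion property of Shiga and
Watanabe \cite{SW,W}: the process
\[
i(X)=(uX_{1/u},\ u>0)
\]
is again a time-homogeneous diffusion. For a continuous $E$-valued
curve $f$ with $f(0)\neq X_0$, put
\[
T^f=\inf\{t>0;\ X_t=f(t)\},\qquad \inf\emptyset=\infty,
\]
where $t$ ranges over the domain of $f$. For $\beta\in\R$ and $f$
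defined on $\R_+$, put
\[
f^{(\beta)}(t)=S^{(\beta)}(f)(t)
=(1+\beta t)\,f\Big(\frac{t}{1+\beta t}\Big),
\qquad 0\leq t<\zeta^{(\beta)},
\]
where $\zeta^{(\beta)}=1/|\beta|$ if $\beta<0$ and
$\zeta^{(\beta)}=\infty$ otherwise. The main theorem of Alili and Patie
\cite[Theorem 3.1]{AP10}, announced for Brownian motion in \cite{AP05},
expresses the law of $T^{f^{(\beta)}}$ in terms of that of $T^f$. The
purpose of this paper is to give a simpler proof of it.

Our method rests on the fact that time inversion turns $S^{(\beta)}$
into a translation:
\begin{equation}\label{eq:shift}
i(f^{(\beta)})(u)=i(f)(u+\beta).
\end{equation}
It also turns first passage times into last passage times. So we have
to compare the last passage times at the curve $i(f)$ of the process
$i(X)$ and of the same process delayed by $\beta$. By homogeneity,
these two processes have the same transition probabilities, and they
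differ only in their one-dimensional laws. Whether a last passage
occurs at time $u$ depends only on the path from time $u$ on. The
quotient of the two last passage laws at $u$ is therefore the quotient
of the two one-dimensional densities on the curve. Writing this
quotient out gives the identity.

The interest of the identity is that each solved boundary crossing
problem yields a one-parameter family of solved problems, and several
proofs of it have been given. The proof in \cite{AP10} computes the
density of the law of the process $S^{(\beta)}(X)$, and concludes by
optional stopping and uniqueness of Laplace transforms. For $\beta<0$
the density comes from two constructions of bridges, those of
\cite{PY} and \cite{FPY}. For $\beta>0$ it comes from It\^o's formula,
the stochastic differential equation of squared Bessel processes,
Girsanov's theorem and a non-explosion argument, with a further step
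for the drift. For Brownian motion, Alili and Patie \cite{AP14} gave
three proofs of a two-parameter version. The first invokes
\cite{AP10}, the second applies Girsanov's theorem to Gauss--Markov
processes, and the third uses the Lie symmetries of the heat equation
for smooth curves. Ahari, Alili and Tamborrino \cite{AAT} carried these
three methods over to Ornstein--Uhlenbeck processes. Muravey \cite{M}
extended the Lie method to other diffusions, including Bessel
processes. That method relies on the solution theory of a parabolic
boundary value problem and requires a regular curve. The proof below
treats all continuous curves, dimensions, drifts and values of $\beta$
at once, using only the Markov property at fixed times and bounded
convergence.

The ideas that we combine are classical. First and last passage times
are exchanged by time inversion in Pitman and Yor \cite{PY}, Salminen
\cite{S} and Salminen and Yor \cite{SY}, and the relation
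\eqref{eq:shift} underlies the construction of bridges in
\cite[Theorem 5.8]{PY}. That a last exit law depends on the initial
state only through a transition density or a potential kernel goes back
to Chung \cite{C} and to Getoor and Sharpe \cite{GS}. The work closest
to ours is that of Profeta \cite{P}. He proves such a factorization for
linear diffusions and $\mathcal C^1$ curves, assuming that the
probability of avoiding the curve is smooth, and he connects it with
first hitting times by time inversion. We need only a comparison
between two last passage laws, Lemma~\ref{lem:last}, which has a direct
proof for every continuous curve. To our knowledge, the identity has
not been derived in this way before.

Section~\ref{sec:prelim} fixes the notation and checks the time
inversion property from the transition densities.
Section~\ref{sec:main} contains the theorem and its proof.
Sections~\ref{sec:bm} and~\ref{sec:bessel} briefly specialize to
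Brownian motion and to Bessel processes, and
Section~\ref{sec:remarks} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

\noindent The transition densities of $X$ are, see
\cite[Chapter XI]{RY},
\begin{equation}\label{eq:p}
p_t(x,a)=c\,t^{-\nu-1}a^{2\nu+1}\,\Phi\Big(\frac{xa}{t}\Big)
e^{-\frac{x^2+a^2}{2t}},
\end{equation}
with the following parameters.
\begin{enumerate}
\item For Brownian motion, $\nu=-1/2$, $c=1/\sqrt{2\pi}$ and
$\Phi(z)=e^z$.
\item For the Bessel process, $\nu=\delta/2-1$, $c=1$ and
\[
\Phi(z)=z^{-\nu}I_\nu(z)
=2^{-\nu}\sum_{n\geq0}\frac{(z/2)^{2n}}{n!\,\Gamma(\nu+n+1)}.
\]
\end{enumerate}
In both cases $\Phi$ is continuous and strictly positive on all of $E$.
For $x,y\in E$, let $\P^{(y)}_x$ be the law of the conservative
diffusion started at $x$ with transition densities
\begin{equation}\label{eq:py}
p^{(y)}_t(x,a)=\frac{\Phi(ya)}{\Phi(yx)}\,e^{-y^2t/2}\,p_t(x,a).
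\end{equation}
This is Brownian motion with drift $y$, or Watanabe's Bessel process in
the wide sense \cite{W}. In particular $\P^{(0)}_x=\P_x$.

From now on we fix $x,y\in E$, work under $\P=\P^{(y)}_x$, and write
$Z_u=uX_{1/u}$ for $u>0$. We need two facts about $Z$. The first is its
one-dimensional law. Since $Z_u$ has density
$u^{-1}p^{(y)}_{1/u}(x,z/u)$,
\begin{equation}\label{eq:rho}
\P(Z_u\in dz)=\rho_u(z)\,m(dz),\qquad
\rho_u(z)=u^{-\nu-1}\,\Phi\Big(\frac{yz}{u}\Big)
e^{-\frac{x^2u}{2}-\frac{y^2+z^2}{2u}},
\end{equation}
where $m(dz)=c\,z^{2\nu+1}\Phi(xz)\Phi(xy)^{-1}dz$ does not depend on
$u$. The function $\rho$ is continuous and strictly positive on
$(0,\infty)\times E$.

The second fact is the time inversion property:
\begin{equation}\label{eq:ti}
Z\text{ is a homogeneous Markov process with transition densities }
p^{(x)}.
\end{equation}
This is part of the setting of \cite{AP10}. For completeness we recall
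the usual verification, cf.\ \cite{GY}. The Markov property says that
past and future are conditionally independent given the present, so it
passes from $X$ to $Z$. Let $0<u<v$ and $r=v-u$, so that
$1/u-1/v=r/(uv)$. In Bayes' formula the factors containing $y$ cancel,
and the density of $Z_v$ at $b$ given $Z_u=a\neq0$ is
\[
\frac{p_{1/v}(x,b/v)\;p_{r/(uv)}(b/v,a/u)}{v\;p_{1/u}(x,a/u)}
=\frac{c\,b^{2\nu+1}}{r^{\nu+1}}\,\frac{\Phi(xb)}{\Phi(xa)}\,
\Phi\Big(\frac{ab}{r}\Big)e^{-\frac{x^2r}{2}-\frac{a^2+b^2}{2r}}.
\]
Here we used \eqref{eq:p} and
$\frac1v+\frac{u}{vr}=\frac1r=\frac{v}{ur}-\frac1u$. The right-hand
side is $p^{(x)}_r(a,b)$, which proves \eqref{eq:ti}.

\section{Main results and proofs}\label{sec:main}

\noindent Fix $\beta\in\R$. In \cite{AP10}, the mapping $S^{(\beta)}$
acts on a measure $h(t)dt$ by acting on its density $h$. The function
$t\mapsto t/(1+\beta t)$ maps $[0,\zeta^{(\beta)})$ onto
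$[0,\zeta^{(-\beta)})$, with derivative $(1+\beta t)^{-2}$ and inverse
$s\mapsto s/(1-\beta s)$. For the law of a random time $T$, this action
therefore reads
\begin{equation}\label{eq:Smeasure}
S^{(\beta)}\big(\P(T\in dt)\big)=(1+\beta t)^3\;
\P\Big(\frac{T}{1-\beta T}\in dt,\ T<\zeta^{(-\beta)}\Big).
\end{equation}
We use \eqref{eq:Smeasure} as the definition whether or not $T$ has a
density.

\begin{theorem}[Alili and Patie]\label{thm:main}
Let $\beta\in\R$, let $x,y\in E$, and let $f\in\mathcal C(\R_+,E)$
satisfy $f(0)\neq x$. Then, as measures on $[0,\zeta^{(\beta)})$,
\begin{align*}
\P^{(y)}_x\big(T^{f^{(\beta)}}\in dt\big)
={}&(1+\beta t)^{\nu-2}\,
\frac{\Phi\big(yf^{(\beta)}(t)\big)}
{\Phi\big(yf^{(\beta)}(t)/(1+\beta t)\big)}\\
&\times\exp\Big(\frac{\beta x^2}{2}
-\frac{\beta}{2}\,\frac{y^2t^2+f^{(\beta)}(t)^2}{1+\beta t}\Big)\,
S^{(\beta)}\big(\P^{(y)}_x(T^f\in dt)\big).
\end{align*}
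In particular, for $y=0$,
\[
\P_x\big(T^{f^{(\beta)}}\in dt\big)=(1+\beta t)^{\nu-2}\,
e^{\frac{\beta x^2}{2}-\frac{\beta}{2}\frac{f^{(\beta)}(t)^2}{1+\beta t}}\,
S^{(\beta)}\big(\P_x(T^f\in dt)\big).
\]
\end{theorem}

The choice $f\equiv a$ and $\beta=b/a$ gives $f^{(\beta)}(t)=a+bt$, and
hence the identity for straight lines \cite[Corollary 3.2]{AP10}.

\begin{cor}\label{cor:lines}
Let $x,y\in E$, $a\in E\setminus\{0,x\}$ and $b\in\R$. On
$[0,\zeta^{(b/a)})$,
\begin{align*}
\P^{(y)}_x\big(T^{a+b\cdot}\in dt\big)
={}&\Big(1+\frac{bt}{a}\Big)^{\nu-2}\,\frac{\Phi(y(a+bt))}{\Phi(ya)}\,
e^{-\frac b2\left(a+bt+\frac{y^2t^2}{a+bt}-\frac{x^2}{a}\right)}\\
&\times S^{(b/a)}\big(\P^{(y)}_x(T^a\in dt)\big).
\end{align*}
\end{cor}

The proof of Theorem~\ref{thm:main} uses two lemmas. Let
$\beta^+=\max(\beta,0)$ and $I=(\beta^+,\infty)$. For $u\in I$, define
the inverted curve and the delayed process by
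\[
g(u)=uf(1/u),\qquad Z'_u=Z_{u-\beta}.
\]
With the convention $\sup\emptyset=\beta^+$, the two last passage times
are
\[
L=\sup\{u\in I;\ Z_u=g(u)\},\qquad L'=\sup\{u\in I;\ Z'_u=g(u)\}.
\]
The first lemma identifies them path by path.

\begin{lemma}\label{lem:path}
We have $L=1/T^f\in I$ if $T^f<\zeta^{(-\beta)}$, and $L=\beta^+$
otherwise. We have $L'=\beta+1/T^{f^{(\beta)}}\in I$ if
$T^{f^{(\beta)}}<\zeta^{(\beta)}$, and $L'=\beta^+$ otherwise.
\end{lemma}

\begin{proof}
Both crossing times are positive, because $f^{(\beta)}(0)=f(0)\neq x$.
The map $t\mapsto u=1/t$ is a decreasing bijection from
$(0,\zeta^{(-\beta)})$ onto $I$, under which $Z_u=X_t/t$ and
$g(u)=f(t)/t$. This gives the first claim. The map
$t\mapsto u=\beta+1/t$ is a decreasing bijection from
$(0,\zeta^{(\beta)})$ onto $I$, under which $Z'_u=X_t/t$ and
$g(u)=f^{(\beta)}(t)/t$. This gives the second.
\end{proof}

The second lemma compares their laws.

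\begin{lemma}\label{lem:last}
Let $R(u,z)=\rho_{u-\beta}(z)/\rho_u(z)$. As measures on $I$,
\[
\P(L'\in du)=R(u,g(u))\,\P(L\in du).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be continuous with compact support in $I$, and put
$\psi(u,z)=\varphi(u)(1-|z-g(u)|)^+$. The functions $\psi$ and $\psi R$
are continuous with compact support in $I\times E$, hence bounded.

Fix $v<w$ in $I$. By continuity of the paths, $\{v\leq L<w\}$ is the
event that $Z$ meets $g$ during $[v,w)$ but not during $[w,\infty)$,
and likewise for $L'$ and $Z'$. By \eqref{eq:ti}, given the value $z$
at time $v$, each of $Z$ and $Z'$ continues with the law
$\P^{(x)}_z$. The two events thus have the same conditional
probability $\pi(z)$, and \eqref{eq:rho} gives
\begin{align*}
\E\big[\psi(v,Z'_v);\ v\leq L'<w\big]
&=\int_E\psi(v,z)\,\pi(z)\,\rho_{v-\beta}(z)\,m(dz)\\
&=\E\big[(\psi R)(v,Z_v);\ v\leq L<w\big].
\end{align*}
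Take $w=v+1/n$ and sum over the multiples $v$ of $1/n$ in $I$. With
$L_n=\lfloor nL\rfloor/n$ and $L'_n=\lfloor nL'\rfloor/n$, we get
\[
\E\big[\psi(L'_n,Z'_{L'_n});\ L'_n\in I\big]
=\E\big[(\psi R)(L_n,Z_{L_n});\ L_n\in I\big].
\]
If $L=\beta^+$, then $L_n\notin I$ for all $n$. If $L\in I$, then
$L_n\in I$ for large $n$, and $(L_n,Z_{L_n})\to(L,Z_L)=(L,g(L))$. The
same holds for $L'$ and $Z'$. By bounded convergence,
\[
\E\big[\varphi(L');\ L'\in I\big]
=\E\big[\varphi(L)R(L,g(L));\ L\in I\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute $u=\beta+1/t$ in Lemma~\ref{lem:last}, so that
$g(u)=f^{(\beta)}(t)/t$. By Lemma~\ref{lem:path} we obtain, on
$(0,\zeta^{(\beta)})$,
\begin{equation}\label{eq:quotient}
\P\big(T^{f^{(\beta)}}\in dt\big)
=\frac{\rho_{1/t}\big(f^{(\beta)}(t)/t\big)}
{\rho_{\beta+1/t}\big(f^{(\beta)}(t)/t\big)}\;
\P\Big(\frac{T^f}{1-\beta T^f}\in dt,\ T^f<\zeta^{(-\beta)}\Big).
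\end{equation}
Since $t-\frac{t}{1+\beta t}=\frac{\beta t^2}{1+\beta t}$, formula
\eqref{eq:rho} shows that the quotient equals
\[
(1+\beta t)^{\nu+1}\,
\frac{\Phi\big(yf^{(\beta)}(t)\big)}
{\Phi\big(yf^{(\beta)}(t)/(1+\beta t)\big)}
\exp\Big(\frac{\beta x^2}{2}
-\frac{\beta}{2}\,\frac{y^2t^2+f^{(\beta)}(t)^2}{1+\beta t}\Big).
\]
By \eqref{eq:Smeasure}, the measure that it multiplies is
$(1+\beta t)^{-3}S^{(\beta)}(\P(T^f\in dt))$. Neither law charges $0$,
so this proves the first identity. For $y=0$ the quotient of the values
of $\Phi$ is $1$, which gives the second.
\end{proof}

\section{Brownian motion}\label{sec:bm}

\noindent Take $E=\R$ and $x=y=0$. If $T^f$ has a density $h^f$, then
Theorem~\ref{thm:main} says that $T^{f^{(\beta)}}$ has the density
\[
(1+\beta t)^{-3/2}\,
e^{-\frac{\beta}{2}\frac{f^{(\beta)}(t)^2}{1+\beta t}}\,
h^f\Big(\frac{t}{1+\beta t}\Big),\qquad 0<t<\zeta^{(\beta)}.
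\]
For $f\equiv a\neq0$ we have
$h^f(t)=|a|(2\pi t^3)^{-1/2}e^{-a^2/2t}$. With $\beta=b/a$, the formula
returns the Bachelier--L\'evy density
$|a|(2\pi t^3)^{-1/2}e^{-(a+bt)^2/2t}$.

The translation \eqref{eq:shift} also explains how $S^{(\beta)}$ acts
in the method of images \cite{L}. That method attaches to a suitable
measure $F$ on $(0,\infty)$ the curve $f$ for which $g=i(f)$ solves
\[
\int_0^\infty e^{sg(u)-s^2u/2}\,F(ds)=1,\qquad u>0.
\]
For $\beta>0$, replacing $u$ by $u+\beta$ shows that $f^{(\beta)}$ is
the curve attached to $e^{-\beta s^2/2}F(ds)$, as was found in
\cite[Proposition 4.1]{AP10}.

\section{Bessel processes and straight lines}\label{sec:bessel}

\noindent Take $E=\R_+$, $y=0$ and $0\leq x<a$. Let $(j_k)_{k\geq1}$ be
the positive zeros of the Bessel function $J_\nu$. The classical
expansion of the law of $T^a$, see \cite{BS}, is
\[
\P_x(T^a\in dt)=\sum_{k\geq1}c_k\,e^{-\frac{j_k^2t}{2a^2}}\,dt,
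\qquad
c_k=\frac{j_k\,x^{-\nu}J_\nu(j_kx/a)}{a^{2-\nu}J_{\nu+1}(j_k)},
\]
where $c_k$ is defined by continuity at $x=0$. For $b\in\R$ and
$0<t<\zeta^{(b/a)}$, Corollary~\ref{cor:lines} then gives
\[
\P_x(T^{a+b\cdot}\in dt)=\Big(1+\frac{bt}{a}\Big)^{\nu-1}
e^{-\frac{b(a^2-x^2)}{2a}-\frac{b^2t}{2}}
\sum_{k\geq1}c_k\,e^{-\frac{j_k^2t}{2a(a+bt)}}\,dt.
\]
This is the first formula of \cite[Theorem 5.1]{AP10}, in the form
quoted by Profeta \cite{P}. The factor in front of the sum is
misprinted in the arXiv version of \cite{AP10}.

\section{Concluding remarks}\label{sec:remarks}

\subsection{}
The sign of $\beta$ only decides which of $Z$ and $Z'$ starts first.
The interval $I$ is the set of times at which both have started, and
this is the origin of the restriction $t<\zeta^{(\beta)}$.

\subsection{}
The explicit form of $\rho$ is used only after \eqref{eq:quotient}.
Hence \eqref{eq:quotient} holds, with the same proof, for every
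continuous $E$-valued process $X$ started at $x$ such that $i(X)$ is a
homogeneous diffusion whose one-dimensional laws have a jointly
continuous, strictly positive density $\rho_u(z)$ with respect to a
fixed measure. The process $i(X)$ may start from a random point, as it
does for the Brownian motion with random drift $\pm y$ mentioned in
\cite[Section 6.1]{AP10}.

\end{document}
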